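\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ht}{H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\disc}{disc}
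\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Vol}{Vol}

\title[Cubic and quartic points on the projective line]{The Batyrev--Manin--Malle conjecture for \\ cubic and quartic points on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G50, 11R45 (primary), 11R16, 11E76, 14A20 (secondary)}
\keywords{Heights on stacks, binary quartic forms, quartic orders, uniformity estimates.}

\begin{document}

\begin{abstract}
We prove the weak Batyrev--Manin--Malle conjecture of Ellenberg, Satriano, and Zureick-Brown for the tangential height on the stacks $\Sym^3\PP^1$ and $\Sym^4\PP^1$ over $\Q$. For quartic points with Galois group $A_4$ or $S_4$, we show that the number of height at most $B$ has exact order $B\log B$, and we obtain an asymptotic formula when the field discriminant enters the height with any other nonnegative exponent.

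These results rest on a sharp uniformity estimate: the number of primitive integral binary quartic forms with Galois group $A_4$ or $S_4$, coefficients at most $H$, and field discriminant at most $X$ is $O(H^2X^{1/2})$, for all $H$ and $X$. In particular, only $O(H^5/M)$ of these forms define an order of index at least $M$, and the mean index has order $\log H$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
A conjecture of Ellenberg, Satriano, and Zureick-Brown \cite[Conjecture~4.14]{ESZB} predicts the growth of the number of rational points of bounded height on a stack. It unites the Batyrev--Manin conjecture, which concerns varieties, with Malle's conjecture, which concerns number fields. A basic example in which both features appear is the symmetric power $\Sym^n\PP^1=[(\PP^1)^n/S_n]$, discussed in \cite[\S4.5]{ESZB}.

In this example the conjecture is very concrete. The rational points of the open substack of $n$ distinct points are the primitive integral binary $n$-ic forms $f$ of nonzero discriminant, taken up to sign. Write $K_f$ for the \'etale $\Q$-algebra cut out by $f$, write $\Delta_f$ for the absolute value of the discriminant of $K_f$, and write $\cM(f)$ for the Mahler measure of $f$. Up to a bounded factor, the height attached to the tangent bundle is
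\[
\cH(f)=\cM(f)^2\,\Delta_f^{1/2};
\]
see \cite[\S4.5]{ESZB} and \cite{Yin}. The conjecture predicts that $B^{1+o(1)}$ points of a suitable dense open substack have height at most $B$. Yin \cite{Yin} proved this for $n=2$ and left the higher degrees open. We settle the next two cases.

Call a quartic field \emph{generic} if its Galois group is $A_4$ or $S_4$, and call a binary quartic form $f$ \emph{generic} if $K_f$ is a generic field.

\begin{theorem}\label{thm-main}
Let $B$ be sufficiently large.
\begin{itemize}
\item[{\rm (a)}] For $n\in\{3,4\}$, the number of primitive integral binary $n$-ic forms $f$ with $\disc(f)\neq0$ and $\cH(f)\le B$ is $\gg B\log B$ and $\ll_\eps B^{1+\eps}$.
\item[{\rm (b)}] The number of primitive generic binary quartic forms $f$ with $\cH(f)\le B$ is $\asymp B\log B$.
\end{itemize}
\end{theorem}

\begin{remark}
A thin set has to be removed in (b), since the products of four linear forms already contribute $\gg B(\log B)^3$.
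\end{remark}

Let $\Ht(f)$ be the largest absolute value of a coefficient of $f$, so that $\Ht(f)\asymp\cM(f)$. The difficulty in Theorem~\ref{thm-main} is that all sizes of $\Delta_f$, from $1$ up to $\Ht(f)^{2n-2}$, are expected to contribute equally. One therefore needs an estimate that is sharp throughout this range. Let $N_n(H,X)$ be the number of primitive integral binary $n$-ic forms $f$ with $\disc(f)\ne0$, $\Ht(f)\le H$, and $\Delta_f\le X$. Let $N_4^{\rm gen}(H,X)$ be the number of generic forms counted by $N_4(H,X)$.

\begin{theorem}\label{thm-unif}
Uniformly for $H,X\ge1$, we have
\begin{itemize}
\item[{\rm (a)}] $N_n(H,X)\ll_\eps H^{2+\eps}X^{1/2}$ for $n\le4$, and
\item[{\rm (b)}] $N_4^{\rm gen}(H,X)\ll H^2X^{1/2}$.
\end{itemize}
\end{theorem}

Part (b) can be read as a statement about nonmaximal orders. An integral form $f$ defines an order $R_f\subset K_f$ of discriminant $\disc(f)$ (see \cite{BM}). Let $\ind(f)$ be its index in the maximal order, so that $|\disc(f)|=\ind(f)^2\Delta_f$.

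\begin{corollary}\label{cor-index}
For all $H,M\ge1$, the number of primitive generic binary quartic forms with $\Ht(f)\le H$ and $\ind(f)\ge M$ is $O(H^5/M)$. As $H\to\infty$, the mean of $\ind(f)$ over primitive generic forms with $\Ht(f)\le H$ is $\asymp\log H$.
\end{corollary}

To prove Theorem~\ref{thm-unif}(b), we use Bhargava's parametrization of quartic rings \cite{HCL3}. The ring of integers of a quartic field $K$ has a cubic resolvent ring $R$, and the elements $\omega$ of the planar lattice $R/\Z$ index a pencil of integral ternary quadratic forms $C_\omega$. A primitive quartic form $f$ with a root in $K$ gives an element $\omega_f\in R/\Z$ of length $|\omega_f|\ll\Ht(f)$. There are about $X$ fields of discriminant about $X$, and for each of them $R/\Z$ has covolume about $X^{1/2}$. So we expect about $H^2X^{1/2}$ pairs $(K,\omega)$, which is the bound that we want.

The forms lying over a given pair belong to one $\PGL_2(\Q)$-orbit, and so they can be counted one place at a time. This gives the following result. The weights $\rho$ and $\lambda$, defined in \S\ref{sec-resolvent}, measure how degenerate the conic $C_\omega$ is at the finite places and at the infinite place, respectively.

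\begin{theorem}\label{thm-fibre}
Let $K$ be a quartic field, and let $\omega\in R/\Z$ be a primitive vector with $\disc(\omega)\neq0$. The number of primitive irreducible binary quartic forms $f$, equipped with a root in $K$, such that $\Ht(f)\le H$ and $\omega_f\in\Z\omega$ is
\[
\ll (H/|\omega|)^{7/4}\,\rho(C_\omega)\,\lambda(\omega),
\]
and it is zero unless $|\omega|\ll H$. The implied constants are absolute.
\end{theorem}

In \S\ref{sec-counting} we sum this bound over $(K,\omega)$. The weight $\rho$ is as large as a divisor function, but it vanishes for most conics, and a sieve shows that it is bounded on average.

Theorem~\ref{thm-unif}(b) is strong enough to turn into exact asymptotics for the heights
\[
\cH_b(f)=\cM(f)^2\,\Delta_f^{\,b}
\]
on either side of the tangential exponent $b=1/2$. For a number field $K$, let $\Delta_K$ be the absolute value of its discriminant. By Schanuel's theorem \cite{Schanuel}, there is an explicit constant $S_K>0$ such that $(S_K+o(1))H^2$ points of $\PP^1(K)$ have relative Weil height at most $H$.

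\begin{theorem}\label{thm-asymp}
Let $N_b(B)$ be the number of primitive generic binary quartic forms $f$, up to sign, with $\cH_b(f)\le B$.
\begin{itemize}
\item[{\rm (a)}] If $b>1/2$, then $N_b(B)\sim B\sum_K S_K\Delta_K^{-b}$, where $K$ runs over the generic quartic fields up to isomorphism.
\item[{\rm (b)}] If $0\le b<1/2$, then
\[
N_b(B)\sim B^{\frac{5}{2+6b}}\times\frac12\Vol\big\{f\in\R^5:\cM(f)^2|\disc(f)|^b\le1\big\}\times\prod_p\int_{\Z_p^5\smallsetminus p\Z_p^5}|\ind(f)|_p^{-\frac{5b}{1+3b}}\,df,
\]
where $df$ is the Haar probability measure on $\Z_p^5$.
\end{itemize}
Both leading constants are finite and positive.
\end{theorem}

We do not obtain an asymptotic formula at $b=1/2$, where Theorem~\ref{thm-main}(b) gives only the order of magnitude. Our upper bounds do not extend to $n\ge5$.

\subsection{Historical context and related work}
Algebraic numbers of degree $n$ have classically been counted by Weil height alone. Schanuel \cite{Schanuel} counted those in a fixed field, and Masser and Vaaler \cite{MV} counted all of them at once. For $n=4$ these counts have order $H^2$ and $H^5$, and they are the two extremes $X\asymp1$ and $X\asymp H^6$ of Theorem~\ref{thm-unif}(b). Widmer \cite{Widmer} showed that Schanuel's formula can be summed over all fields of a given degree when $\PP^1$ is replaced by a projective space of large dimension.

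Darda and Yasuda \cite{DY} have formulated a more precise Batyrev--Manin conjecture for stacks, in which a thin set is removed and an asymptotic formula is predicted; see \cite{DH} for a recent case. For symmetric powers of $\PP^1$, the closest earlier result is Yin's theorem for $n=2$. Yin also observes that for large $n$ the conjecture would give bounds on the number of fields of degree $n$ far stronger than those known.

Bounds of the type in Corollary~\ref{cor-index} are the main input to squarefree sieves for discriminants. Bhargava, Shankar, and Wang \cite[Theorem~5]{BSW} bound the number of binary $n$-ic forms whose discriminant is divisible by the square of a squarefree integer greater than $M$. For even $n$, their saving is essentially $M^{1/2}$, and it is at most $H^{1/(88n^6)}$. For $\PGL_2(\Z)$-classes of quartic forms ordered by their invariants, Bhargava and Shankar \cite[Theorem~2.13]{BS} proved a uniformity estimate by means of Wood's embedding \cite{Wood} of binary quartic forms into pairs of ternary quadratic forms. Shankar and Taniguchi \cite[Theorem~3]{ST} improved it to $O_\eps(Y^{5/6+\eps}/M+Y^{11/15+\eps})$, where $Y$ plays the role of $H^6$. This is of the expected size, up to $Y^\eps$, for $M\le H^{3/5}$. These results concern square divisors of the discriminant, which is a slightly weaker condition than ours. Corollary~\ref{cor-index} covers the whole range $M\ll H^3$ of the index and loses no factor $H^\eps$.

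We also rely on the link between quartic forms and cubic resolvents found in \cite{Wood}, but we apply Bhargava's parametrization to the maximal order of $K_f$ and not to $R_f$. The factorization of the number of integral classes in a rational class into local counts is from \cite[Proposition~3.6]{BS}. We count pencils by Bhargava's averaging method \cite{Bh4}, and our sieve follows Erd\H os \cite{Erdos}, Wolke \cite{Wolke}, and Shiu \cite{Shiu}. In Theorem~\ref{thm-asymp}(b), we pass from a tail bound to an Euler product by fixing the index and then summing over it, as is done for the $Q$-invariant in \cite[\S3.1]{Swa}.

\section{Algebraic preliminaries}

In this section, we attach to a binary quartic form an element of a cubic resolvent ring. We then bound the fibres of this map at each place and prove Theorem~\ref{thm-fibre}.

\subsection{Cubic resolvents and pencils of conics}\label{sec-resolvent}
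Let $K$ be a quartic field, and write $\beta_1,\dots,\beta_4$ for the conjugates of $\beta\in K$. Let $F$ be the cubic \'etale algebra attached to the three partitions of the four embeddings of $K$ into pairs. The formula
\[
\phi(\beta)=(\beta_1\beta_2+\beta_3\beta_4,\ \beta_1\beta_3+\beta_2\beta_4,\ \beta_1\beta_4+\beta_2\beta_3)
\]
defines a quadratic map $\phi\colon K/\Q\to F/\Q$. For $\omega=(\omega_1,\omega_2,\omega_3)\in F/\Q$, put
\[
|\omega|=\max_{i<j}|\omega_i-\omega_j|,\qquad \disc(\omega)=\prod_{i<j}(\omega_i-\omega_j)^2,\qquad \lambda(\omega)=1+\log\frac{|\omega|^6}{|\disc(\omega)|},
\]
the last when $\disc(\omega)\ne0$. For a ternary quadratic form $C=\sum_{i\le j}c_{ij}x_ix_j$, let $\Det C$ be four times the determinant of its Gram matrix:
\begin{equation}\label{eq-det}
\Det C=c_{33}(4c_{11}c_{22}-c_{12}^2)+c_{12}c_{13}c_{23}-c_{11}c_{23}^2-c_{22}c_{13}^2.
\end{equation}
We use the following part of Bhargava's parametrization.

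\begin{theorem}[\cite{HCL3}]\label{thm-hcl}
There is a unique order $R\subset F$ with $\disc(R)=\disc(\OO_K)$ and $\phi(\OO_K)\subset R$. Choose a basis of $\OO_K/\Z$ and a basis $e_1,e_2$ of $R/\Z$, and write $\phi=Be_1+Ae_2$, where $A$ and $B$ are integral ternary quadratic forms. Then $(A,B)$ determines $K$ up to isomorphism. If $\omega=re_1-se_2$ and $C_\omega=rA+sB$, then
\begin{equation}\label{eq-indexform}
\disc(\omega)=(\Det C_\omega)^2\disc(\OO_K).
\end{equation}
\end{theorem}

Note that $C_\omega(\beta)=0$ whenever $\phi(\beta)\in\Q\omega$. The forms $A$ and $B$ have no common rational zero, since $\phi(\beta)\in\Q$ forces three conjugates of $\beta$ to coincide. If $K$ is generic, then $F$ is a field, so $\Det C_\omega\ne0$ for every $\omega\ne0$.

\begin{defn}\label{def-rho}
Let $c_1\ge2$ be an absolute constant, to be fixed in \S\ref{sec-pffibre}, and let $C$ be an integral ternary quadratic form. For a prime $p\ge5$, let $\rho_p(C)=2$ if $C$ is a product of two independent linear forms over $\F_p$, and let $\rho_p(C)=0$ otherwise. For every other prime power $p^j>1$, let $\rho_{p^j}(C)=c_1j$. Put $\rho_d(C)=\prod_{p^j\parallel d}\rho_{p^j}(C)$, and put $\rho(C)=\rho_{|\Det C|}(C)$ if $\Det C\ne0$.
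\end{defn}

The divisor bound gives $\rho(C)\ll_\eps|\Det C|^\eps$.

\subsection{Action of $\PGL_2$ on binary quartic forms}
The group $\PGL_2$ acts on binary quartic forms by $(\gamma\cdot f)(x,y)=f((x,y)\gamma)/(\det\gamma)^2$. Let $f=ax^4+bx^3y+cx^2y^2+dxy^3+ey^4$ be irreducible over $\Q$, with a root $\alpha\in K$. Define
\[
\omega_f=a\,\phi(\alpha)\in F/\Q,\qquad \beta_f(x,y)=\zeta_1x^2+\zeta_2xy+\zeta_3y^2,
\]
where $\zeta_1=a\alpha$, $\zeta_2=a\alpha^2+b\alpha$, and $\zeta_3=a\alpha^3+b\alpha^2+c\alpha$ are taken in $K/\Q$. If $f$ is integral, the $\zeta_i$ form a basis of $R_f/\Z$.

Write $f=\ell_1\ell_2\ell_3\ell_4$, where the linear form $\ell_i$ vanishes at $(\alpha_i,1)$, and put $[ij]=\det(\ell_i,\ell_j)$. The differences of the coordinates of $\omega_f$ are, up to sign,
\begin{equation}\label{eq-brackets}
[12][34],\qquad [13][24],\qquad [14][23].
\end{equation}
In particular, $\disc(\omega_f)=\disc(f)$ and $|\omega_f|\ll\Ht(f)$.

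\begin{lemma}\label{lem-cov}
Let $f$ and $f'$ be irreducible rational quartic forms, each equipped with a root in $K$.
\begin{itemize}
\item[{\rm (a)}] For $\gamma\in\PGL_2(\Q)$, we have $\omega_{\gamma\cdot f}=\omega_f$ and $\beta_{\gamma\cdot f}(x,y)=\beta_f((x,y)\gamma)/\det\gamma$.
\item[{\rm (b)}] We have $\phi(\beta_f(x,y))=f(x,y)\,\omega_f$. If $f$ is integral and primitive, then $\omega_f\in R/\Z$.
\item[{\rm (c)}] If $\omega_{f'}=\omega_f$, then $f'=\gamma\cdot f$ for some $\gamma\in\PGL_2(\Q)$ that matches the two roots.
\end{itemize}
\end{lemma}
\begin{proof}
The quantities \eqref{eq-brackets} are invariant, so $\omega_f$ is too. Write $f=(x-\alpha y)g$ over $K$. The Jacobian of the two factors is $\alpha g_x+g_y$, and expanding it gives $4\beta_f$ modulo forms with rational coefficients. This proves (a). The identity in (b) is clear at $(x,y)=(1,0)$, and (a) extends it to all $(x,y)$. If $f$ is integral, then the left-hand side has coefficients in $R/\Z$, which gives the second claim. For (c), the ratios of the quantities \eqref{eq-brackets} are the cross-ratios of the roots. Hence a unique M\"obius transformation carries $\alpha_i$ to $\alpha_i'$ for all $i$, and by uniqueness it is rational. For the corresponding $\gamma$, the forms $f'$ and $\gamma\cdot f$ are proportional and have the same $\omega$, so they are equal.
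\end{proof}

\subsection{Local orbit counts}
Let $\mathcal T_p=\PGL_2(\Z_p)\backslash\PGL_2(\Q_p)$ for a prime $p$, and let $\mathcal T_\infty=\PGL_2(\Z)$. Fix a place $v$. Give linear forms over $\overline\Q_v$ the maximum norm if $v=p$ and the Hermitian norm if $v=\infty$. For $\gamma\in\mathcal T_v$, write $\ell^\gamma(x,y)=\ell((x,y)\gamma)$, and set
\[
d_{ij}(\gamma)=\frac{|\det(\ell_i^\gamma,\ell_j^\gamma)|_v}{\|\ell_i^\gamma\|\,\|\ell_j^\gamma\|}\le1.
\]

\begin{lemma}\label{lem-tree}
Let $\ell_1,\ell_2,\ell_3$ be pairwise independent linear forms over $\overline\Q_v$, and let $0<\delta,\eta\le1$. The number of $\gamma\in\mathcal T_v$ with $d_{12}(\gamma)\ge\eta$ and $d_{13}(\gamma),d_{23}(\gamma)\ge\delta$ is
\[
\ll \eta^{-1}\big(1+\log\delta^{-1}\big)\quad\text{if $v=\infty$},\qquad\quad \ll p^{\lfloor\log_p\eta^{-1}\rfloor}\big(1+\log_p\delta^{-1}\big)\quad\text{if $v=p$},
\]
with absolute implied constants.
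\end{lemma}
\begin{proof}
If $v=\infty$, let $Y_0\subset Y$ be the hyperbolic plane inside hyperbolic $3$-space. If $v=p$, let $Y_0$ be the Bruhat--Tits tree of $\Q_p$, with edges of length $1$, inside the tree $Y$ of a finite extension over which the $\ell_i$ are defined. In the latter case, take logarithms to base $p$. The norm $\ell\mapsto\|\ell^\gamma\|$ defines a point $z_\gamma\in Y_0$.

Let $\Gamma\subset Y$ be the geodesic whose ends correspond to $\ell_1$ and $\ell_2$. The distance from $z_\gamma$ to $\Gamma$ is $\log(1/d_{12})$ if $v=p$ and $\operatorname{arccosh}(1/d_{12})$ if $v=\infty$. It is therefore at most $r$, where $r=\log(1/\eta)$ and $r=\log(2/\eta)$ respectively. The point of $\Gamma$ nearest to $z_\gamma$ has arc-length coordinate
\[
\log\frac{\|\ell_1^\gamma\|}{\|\ell_2^\gamma\|}=\log\frac{|[13]|_v}{|[23]|_v}+\log\frac{d_{23}(\gamma)}{d_{13}(\gamma)},
\]
so it lies on a fixed segment of length $2\log\delta^{-1}$. The nearest-point projection $Y\to Y_0$ does not increase distances. Hence $z_\gamma$ is within $r$ of a fixed path in $Y_0$ of length at most $2\log\delta^{-1}$.

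If $v=\infty$, this region is covered by $O(1+\log\delta^{-1})$ discs of radius $r+1$. The points $z_\gamma$ form a uniformly discrete set, and each arises from $O(1)$ elements $\gamma$, so each disc accounts for $O(e^r)$ elements. If $v=p$, the path lies in $O(1+\log\delta^{-1})$ edges. A vertex within $r$ of an edge is within $\lfloor r\rfloor$ of one of its endpoints, and a ball of radius $\lfloor r\rfloor$ has at most $3p^{\lfloor r\rfloor}$ vertices.
\end{proof}

Let $f$ be a primitive irreducible integral quartic form with a root in $K$. Let $n_p(f)$ be the number of $\gamma\in\mathcal T_p$ such that $\gamma\cdot f$ has coefficients in $\Z_p$, and let $n_\infty(f,H)$ be the number of $\gamma\in\PGL_2(\Z)$ with $\Ht(\gamma\cdot f)\le H$. Extend the valuation $\nu_p$ to $\overline\Q$, and put $\nu_p(\omega)=\min_{i<j}\nu_p(\omega_i-\omega_j)$.

\begin{prop}\label{prop-local}
With absolute implied constants, we have:
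\begin{itemize}
\item[{\rm (a)}] $n_\infty(f,H)\ll(H/|\omega_f|)^{1/2}\log\big(2+H^6/|\disc(f)|\big)$;
\item[{\rm (b)}] $n_p(f)\ll p^{\lfloor\nu_p(\omega_f)/2\rfloor}\big(1+\nu_p(\disc(f))\big)$;
\item[{\rm (c)}] $n_p(f)=1$ if $p\nmid\ind(f)$, and $n_p(f)\le2$ if $p\ge5$ and $p\parallel\ind(f)$.
\end{itemize}
\end{prop}
\begin{proof}
Fix $v$, and number the factors of $f$ so that $[12][34]$ is the largest of the quantities \eqref{eq-brackets} at $v$. Put $h(\gamma)=|\det\gamma|_v^{-2}\prod_i\|\ell_i^\gamma\|$. Then
\[
d_{12}d_{34}=\frac{|[12][34]|_v}{h(\gamma)},\qquad\quad\prod_{i<j}d_{ij}=\frac{|\disc(f)|_v^{1/2}}{h(\gamma)^3}.
\]
The elements $\gamma$ being counted have $h(\gamma)\le h_0$, where $h_0\asymp H$ if $v=\infty$, and $h_0=1$ if $v=p$ by Gauss's lemma. So one of $d_{12}$ and $d_{34}$ is at least $\eta=(|[12][34]|_v/h_0)^{1/2}$, and every $d_{ij}$ is at least $\delta=|\disc(f)|_v^{1/2}/h_0^3$. Lemma~\ref{lem-tree} gives (a) and (b).

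For (c), represent each coset counted by $n_p(f)$ by some $\gamma\in\PGL_2(\Q)$. The coefficients of $\beta_{\gamma\cdot f}$ span a sublattice $\Lambda_\gamma\subset(\OO_K/\Z)\otimes\Z_p$ of index $p^{\nu_p(\ind(f))}$. This lattice determines the coset. Indeed, this follows from Lemma~\ref{lem-cov}(a), because $\Sym^2(\gamma)/\det\gamma$ lies in $\GL_3(\Z_p)$ only when $\gamma\in\PGL_2(\Z_p)$. This proves the first claim.

Now let $p\ge5$ and $p\parallel\ind(f)$. Put $C=C_{\omega_f}$, so that $|\Det C|=\ind(f)$ by \eqref{eq-indexform}. By Lemma~\ref{lem-cov}(b), $C$ vanishes at $\beta_{\gamma\cdot f}(x,y)$ for all $x,y$. Its restriction to $\Lambda_\gamma$ is therefore $t(x_1x_3-x_2^2)$ for some $t$, and comparing determinants gives $\nu_p(t)=1$. Thus $\Lambda_\gamma$ reduces modulo $p$ to a line contained in the conic $C=0$. This conic has rank $2$, so it contains at most two lines.
\end{proof}

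\subsection{Proof of Theorem~\ref{thm-fibre}}\label{sec-pffibre}
Write $C=C_\omega$ and $m=|\Det C|$, and let $q$ be the product of the primes $p$ with $p^2\mid m$. After changing the sign of $f$, we have $\omega_f=k\omega$ with $1\le k\le L$, where $L\asymp H/|\omega|$. Then $\ind(f)=k^3m$. We may assume that at least one such $f$ exists.

By Lemma~\ref{lem-cov}(b), $C$ has a primitive integral zero, which we may take to be $(1,0,0)$. If it reduces to a singular point modulo $p$, then $p^2\mid m$ by \eqref{eq-det}. So if $p\ge5$ and $p\parallel m$, the reduction of $C$ has rank $2$ and a smooth $\F_p$-point, and hence $\rho_p(C)=2$.

Next, extend $\omega$ to a basis of $R/\Z$. Expanding the determinant that defines $\disc(R)$ shows that $2\nu_p(\omega)\le\nu_p(\Delta_K)$. The right-hand side is absolutely bounded, and it is at most $3$ when $p\ge5$. If $p\ge5$ and $\nu_p(\omega)\ge1$, then $\nu_p(\disc(\omega))\ge6$, so $p\mid q$ by \eqref{eq-indexform}. For $p\geq 5$, it follows that
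\[
\Big\lfloor\frac{\nu_p(k)+\nu_p(\omega)}2\Big\rfloor\le\frac{\nu_p(k)+\nu_p(\gcd(k,q))}2.
\]
Proposition~\ref{prop-local}(b) now gives an absolute constant $c\ge1$ such that, for all $p$,
\[
n_p(f)\le c\,(1+\nu_p(k))(1+\nu_p(m))\,|k\gcd(k,q)|_p^{-1/2}.
\]
Take $c_1=4c$ in Definition~\ref{def-rho}. Use Proposition~\ref{prop-local}(c) where it applies, and the last bound elsewhere. With $\tau$ the divisor function, we obtain
\begin{equation}\label{eq-prodlocal}
\prod_pn_p(f)\ll_\eps k^{1/2+\eps}\gcd(k,q)^{1/2}\,\frac{\rho(C)}{\tau(q)}.
\end{equation}

By Lemma~\ref{lem-cov}(c), the forms with a given $k$ lie in one $\PGL_2(\Q)$-orbit. Since $\PGL_2(\Z)\backslash\PGL_2(\Q)$ injects into $\prod_p\mathcal T_p$, the number of their $\PGL_2(\Z)$-orbits is bounded by \eqref{eq-prodlocal}. By Proposition~\ref{prop-local}(a), each of these orbits contains $\ll_\eps(L/k)^{1/2+\eps}\lambda(\omega)$ forms with $\Ht(f)\le H$. Finally,
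\[
\sum_{k\le L}\gcd(k,q)^{1/2}\le\sum_{e\mid q}e^{1/2}\frac Le\le L\,\tau(q).
\]
The total is $\ll_\eps L^{3/2+\eps}\rho(C)\lambda(\omega)$, which proves the theorem. \qed

\section{Upper bounds for the count of binary forms}\label{sec-counting}

In this section, we show that $\rho$ is bounded on average over boxes of pencils, and we use this to count the pairs $(K,\omega)$. We then deduce Theorem~\ref{thm-unif}.

\subsection{The average of $\rho$ over a box}
We identify pairs $(A,B)$ of real ternary quadratic forms with points of $\R^{12}$.

\begin{prop}\label{prop-sieve}
Let $\kappa\ge1$, let $r,s$ be coprime integers, and let $\cB\subset\R^{12}$ be a product of intervals of length at least $Z\ge2$. Write $C=rA+sB$, and suppose that $|\Det C|\le Z^\kappa$ on $\cB$. Then
\[
\sum_{\substack{(A,B)\in\cB\cap\Z^{12}\\ \Det C\ne0}}\rho(C)\ll_\kappa\Vol(\cB).
\]
\end{prop}
\begin{proof}
We may assume that $Z$ is large. Let $\xi(d)$ be the proportion of forms $C$ modulo $d$ with $d\mid\Det C$, and let $g(d)$ be the mean of $\rho_d(C)\mathbf 1_{d\mid\Det C}$. Both functions are multiplicative.

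By \eqref{eq-det}, $\Det C$ is linear in $c_{33}$ with leading coefficient $D=4c_{11}c_{22}-c_{12}^2$, and $D$ is linear in $c_{22}$. Conditioning on the valuation of $4c_{11}$ shows that $p^i\mid D$ with probability at most $4(i+1)p^{-i}$. Conditioning on the valuation of $D$ then gives
\[
\xi(p^j)\le4(j+1)^2p^{-j},\qquad\quad p^{-1}-8p^{-2}\le\xi(p)<1.
\]
Hence $g(p^j)\ll j^3p^{-j}$. There are $(p^3-1)(p^2+p)/2$ products of two independent linear forms over $\F_p$, so $g(p)=p^{-1}+O(p^{-2})$.

Put $z=Z^{1/4}$. The map $(A,B)\mapsto C$ is surjective modulo every integer, and a residue class modulo $e\le Z$ contains $e^{-12}\Vol(\cB)(1+O(e/Z))$ points of $\cB$. Let $d\le z$ and $2\le y\le z$. Selberg's upper bound sieve \cite{HR}, applied with level $z$, gives
\begin{equation}\label{eq-selberg}
\sum_{\substack{d\,\mid\,\Det C\\ p\,\nmid\,\Det C\text{ if }p\le y,\ p\,\nmid\, d}}\rho_d(C)\ll g(d)\Vol(\cB)\prod_{p\le y,\ p\,\nmid\, d}(1-\xi(p))\ll\frac{\Vol(\cB)}{\log y}\cdot\frac{g(d)\,d}{\varphi(d)}.
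\end{equation}

Now write $|\Det C|=p_1^{j_1}p_2^{j_2}\cdots$ with $p_1<p_2<\cdots$. Let $d$ be the longest initial product that is at most $z$, and let $q$ be the next prime, or $q=\infty$ if there is none. Then
\begin{equation}\label{eq-split}
\rho(C)\le\rho_d(C)\,c_1^{4\kappa\log z/\log q}.
\end{equation}
Put $c_2=c_1^{8\kappa}$, choose $c_3$ with $e^{c_3/2}=2c_2$, and put $y_0=e^{4c_3}$. There are four cases.

\emph{Case 1: $q>z^{1/2}$.} Here $\rho(C)\ll\rho_d(C)$. Sum \eqref{eq-selberg} over $d\le z$ with $y=z^{1/2}$. The contribution is $\ll\Vol(\cB)(\log z)^{-1}\prod_{p\le z}(1+p^{-1}+O(p^{-2}))\ll\Vol(\cB)$.

\emph{Case 2: $q\le z^{1/2}$ and $d\le z^{1/2}$.} The least power $q^j$ exceeding $z^{1/2}$ divides $\Det C$, and it satisfies $j\ge2$ and $q^j\le z$. The proportion of such points is $\ll(\log z)^2\sum_q\min(q^{-2},z^{-1/2})\ll z^{-1/5}$. This suffices, as $\rho(C)\ll_\eps z^\eps$.

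\emph{Case 3: $q\le y_0$ and $d>z^{1/2}$.} There are $(\log z)^{O(1)}$ possible values of $d$, and each has $\xi(d)\ll z^{-1/3}$. Again $\rho(C)\ll_\eps z^\eps$ suffices.

\emph{Case 4: $y_0<q\le z^{1/2}$ and $d>z^{1/2}$.} Let $u\ge2$ be the integer with $z^{1/(u+1)}<q\le z^{1/u}$. Put $y=z^{1/u}$ and $\theta=c_3/\log y$, so that $\theta\le1/4$. All prime factors of $d$ are at most $y$. Inserting the factor $(d/z^{1/2})^\theta\ge1$, we find that
\[
\sum_d\frac{g(d)\,d}{\varphi(d)}\le z^{-\theta/2}\prod_{p\le y}\big(1+p^{\theta-1}+O(p^{-3/2})\big)\ll(2c_2)^{-u}\log y.
\]
By \eqref{eq-split}, we have $\rho(C)\le c_2^u\rho_d(C)$. Apply \eqref{eq-selberg} with $z^{1/(u+1)}$ in place of $y$. The contribution of $u$ is $\ll2^{-u}\Vol(\cB)$, and summing over $u$ completes the proof.
\end{proof}

\subsection{Counting pairs $(K,\omega)$}
Let $\mathcal P(H,X)$ be the set of pairs $(K,\omega)$, where $K$ runs over quartic fields up to isomorphism with $X/2<\Delta_K\le X$, and $\omega\in R/\Z$ is primitive with $\disc(\omega)\ne0$ and $|\omega|\le H$. Let $\mathcal P^{\rm gen}(H,X)$ be the subset on which $K$ is generic.

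\begin{prop}\label{prop-pairs}
Let $\kappa\ge1$ and $0<H\le X^\kappa$. Then
\[
\sum_{(K,\omega)\in\mathcal P^{\rm gen}(H,X)}\rho(C_\omega)\lambda(\omega)\ll_\kappa H^2X^{1/2}.
\]
There is an absolute constant $c_0>0$ such that the same bound holds for $\mathcal P(H,X)$ if $H\le c_0X^{1/4}$.
\end{prop}
\begin{proof}
Put $T=X^{1/12}$ and $\sigma=H/T^3$, so that our goal is the bound $O(\sigma^2T^{12})$. Let $G=\SL_2\times\SL_3$. An element $g=(g_2,g_3)$ acts on pairs by letting $g_3$ change variables and letting $g_2$ multiply the column $(A,B)^T$.

For each of the three signatures, fix coordinates on $(K\otimes\R)/\R$ and $(F\otimes\R)/\R$. In these coordinates $\phi$ is a fixed pair $v_i\in\R^{12}$, and $|\cdot|$ is a fixed norm. The lattices $\OO_K/\Z$ and $R/\Z$ both have covolume $\asymp T^6$. So, in positively oriented bases, the pair attached to $K$ is $v_K=t_Kg_K\cdot v_i$ with $t_K\asymp T$ and $g_K\in G(\R)$, and $|re_1-se_2|\asymp T^3\|(r,s)g_{K,2}\|$.

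We now average over a fundamental domain. Let $\mathcal G$ be a compact neighbourhood of $1$ in $G(\R)$, and let $\mathfrak S$ be a Siegel set with $G(\Z)\mathfrak S=G(\R)$. For $g\in\mathfrak S$, let $V(g)$ be the set of pairs $\gamma\cdot v_K$, where $K$ is one of the fields being counted, $\gamma\in G(\Z)$, and $g\in\gamma g_K\mathcal G$. For each $K$, we have $\sum_\gamma\Vol(\mathfrak S\cap\gamma g_K\mathcal G)\ge\Vol(\mathcal G)$. The stabilizer of each $v_i$ in $G(\R)$ is finite, and $v_K$ determines $K$. Hence our sum is
\begin{equation}\label{eq-average}
\ll\int_{\mathfrak S}\ \sum_{(A,B)\in V(g)}\ \sum_\omega\rho(C_\omega)\lambda(\omega)\,dg.
\end{equation}
Every $g\in\mathfrak S$ is the product of a diagonal element
\[
\big(\operatorname{diag}(y^{-1},y),\ \operatorname{diag}(t_1^{-2}t_2^{-1},\,t_1t_2^{-1},\,t_1t_2^2)\big),\qquad y,t_1,t_2\ge1,
\]
and an element of a fixed compact set, in this order. In these coordinates, Haar measure is bounded by a constant multiple of $y^{-2}t_1^{-6}t_2^{-6}\,d^\times y\,d^\times t_1\,d^\times t_2$. It follows that $V(g)$ lies in the box
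\[
\cB=\big\{|a_{ij}|\le cTy^{-1}w_{ij},\ \ |b_{ij}|\le cTy\,w_{ij}\big\},
\]
where $c$ is an absolute constant and
\[
(w_{11},w_{12},w_{13},w_{22},w_{23},w_{33})=(t_1^{-4}t_2^{-2},\ t_1^{-1}t_2^{-2},\ t_1^{-1}t_2,\ t_1^2t_2^{-2},\ t_1^2t_2,\ t_1^2t_2^4).
\]
Note that $\Vol(\cB)\asymp T^{12}$. For $\omega=re_1-se_2$, put
\[
C=rA+sB,\qquad U=T/y,\qquad W=T\max(|r|/y,\ |s|y).
\]
Then $|\omega|\asymp T^2W$ and $|\Det C|\ll W^3$. By \eqref{eq-indexform}, we have $\lambda(\omega)\ll\log(2+W^3/|\Det C|)$. The condition $|\omega|\le H$ gives
\begin{equation}\label{eq-rs}
|r|\ll\sigma y,\qquad |s|\ll\sigma/y.
\end{equation}

Call an integral pair \emph{admissible} if $\Det A\ne0$ and $(a_{11},b_{11})\ne(0,0)$. Only admissible pairs contribute to \eqref{eq-average}. The second condition holds because $A$ and $B$ have no common rational zero. The first holds if $K$ is generic. It also holds if $H\le c_0X^{1/4}$ with $c_0$ small, for then \eqref{eq-rs} forces $s=0$ and $A=\pm C$. In particular, we may assume that $U\gg1$.

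\begin{lemma}\label{lem-inner}
Fix $y$ and coprime $r,s$, and let
\[
J=\int_{t_1,t_2\ge1}\ \sum_{\substack{(A,B)\in\cB\ \mathrm{admissible}\\ \Det C\ne0}}\rho(C)\log\Big(2+\frac{W^3}{|\Det C|}\Big)\,\frac{d^\times t_1\,d^\times t_2}{t_1^6t_2^6}.
\]
Then $J\ll_\eps T^{12}W^\eps$. If $W\ll U^{\kappa'}$ for some fixed $\kappa'$, then $J\ll_{\kappa'}T^{12}$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem-inner}]
Suppose that $\cB$ contains an admissible pair. The bound on $|b_{11}|$ is then at least $1$, since otherwise $a_{11}=b_{11}=0$. So there are $O((Ty)^6)$ choices for $B$. The bounds on $|a_{13}|$ and $|a_{22}|$ are also at least $1$, since otherwise $a_{11}=a_{12}=a_{13}a_{22}=0$ and $\Det A=0$. So the number of choices for $A$ is
\[
\ll U^6\max\big(1,(Uw_{11})^{-1}\big)\max\big(1,(Uw_{12})^{-1}\big)\ll U^6t_1^5t_2^4.
\]
Each summand is $O_\eps(W^\eps)$, so the integrand is $\ll_\eps T^{12}W^\eps t_1^{-1}t_2^{-2}$. This proves the first claim. For the second, it allows us to assume that $U$ is large and to discard the region $t_1t_2>U^{1/8}$.

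In the remaining region, every side of $\cB$ has length $\gg U^{1/2}$. For $1\le2^j\le U^{1/4}$, divide each side into $2^j$ equal parts. Proposition~\ref{prop-sieve} applies to each of the resulting boxes, with $Z\asymp U^{1/4}$. If we rescale $\cB$ to the unit cube, then $\Det C/W^3$ becomes $\Det(r'A+s'B)$ with $\max(|r'|,|s'|)\asymp1$. This cubic polynomial has bounded gradient, and it is $O(2^{-j})$ only on a set of measure $O(2^{-j/3})$. Hence the small boxes that meet the set $\{|\Det C|\le2^{-j}W^3\}$ have total volume $O(2^{-j/3}T^{12})$, and
\[
\sum_{0<|\Det C|\le2^{-j}W^3}\rho(C)\ll2^{-j/3}T^{12}.
\]
The sum of $\rho(C)$ over all of $\cB$ is likewise $O(T^{12})$. There are $O(\log W)$ larger values of $j$ for which the displayed sum is nonempty, and for each of them it is $O(U^{-1/12}T^{12})$. Summing over $j$ shows that the sum in the definition of $J$ is $O(T^{12})$, as required.
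\end{proof}

It remains to sum over $(r,s)$ and to integrate against $y^{-2}d^\times y$. If $s=0$, then $r=\pm1$ and $W=U$, so $J\ll T^{12}$. By \eqref{eq-rs} we have $y\gg1/\sigma$, so these terms contribute $O(\sigma^2T^{12})$.

If $s\ne0$, then \eqref{eq-rs} gives $y\ll\sigma$ and leaves $O(\sigma^2)$ choices for $(r,s)$. Also $W\ll\sigma T\le T^{12\kappa}$. When $y\le T^{1/2}$, we have $U\ge T^{1/2}$, and so $J\ll T^{12}$. When $y>T^{1/2}$, the first bound in Lemma~\ref{lem-inner} gives $J\ll T^{12}y$. These terms therefore contribute $\ll\sigma^2T^{12}\int_1^\infty y^{-1}d^\times y\ll\sigma^2T^{12}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-unif}(b)}
For a generic field $K$, let $n_K(H)$ be the number of primitive integral quartic forms with $K_f\simeq K$ and $\Ht(f)\le H$. By dyadic summation, it suffices to show that
\begin{equation}\label{eq-dyadic}
\sum_{X/2<\Delta_K\le X}n_K(H)\ll H^2X^{1/2}.
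\end{equation}
Suppose first that $H\le X^\kappa$ for a fixed $\kappa$. By Lemma~\ref{lem-cov}(b), each $\omega_f$ is a multiple of a primitive vector $\omega\in R/\Z$. Group these vectors into dyadic ranges $H_0/2<|\omega|\le H_0$ with $H_0\ll H$. By Theorem~\ref{thm-fibre} and Proposition~\ref{prop-pairs}, the left-hand side of \eqref{eq-dyadic} is
\begin{equation}\label{eq-sumH0}
\ll_\kappa\sum_{H_0}(H/H_0)^{7/4}H_0^2X^{1/2}\ll H^2X^{1/2}.
\end{equation}
For larger $H$, we use a weak uniform version of Schanuel's theorem.

\begin{lemma}\label{lem-schanuel}
There is an absolute constant $\kappa$ such that $n_K(H)\asymp r_K\Delta_K^{-1/2}H^2$ for all generic $K$ and all $H\ge\Delta_K^\kappa$. Here $r_K$ is the residue of $\zeta_K(s)$ at $s=1$.
\end{lemma}
\begin{proof}
Let $\mathcal D\subset K\otimes\R$ be the region where all conjugates have absolute value at most $2$. Let $u(x)$ be the number of $\alpha\in K\cap\mathcal D$ whose denominator ideal has norm at most $x$. Only $O(x^{1/2})$ of these are rational. The others generate $K$, and for them this norm is the leading coefficient of the primitive minimal polynomial. Thus $n_K(H)\gg u(c'H)-O(H^{1/2})$ for a constant $c'>0$. Conversely, if $\alpha\in K$ is a root of $f$, then $1/(\alpha-j)\in\mathcal D$ for some $j\in\{0,\dots,4\}$, and its denominator has norm $|f(j,1)|$. Thus $n_K(H)\ll u(c''H)$ for a constant $c''$.

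If $\mathfrak a$ is an integral ideal, then the nonzero vectors of $\mathfrak a^{-1}$ have length $\gg N(\mathfrak a)^{-1/4}$. The standard lattice point estimate in terms of the first minimum gives
\[
\#(\mathfrak a^{-1}\cap\mathcal D)=c_\infty\Delta_K^{-1/2}N(\mathfrak a)+O\big(N(\mathfrak a)^{3/4}\big),
\]
where $c_\infty>0$ depends only on the signature. By the convexity bound for $\zeta_K$, there are $r_Kx+O(\Delta_K^{O(1)}x^{3/4})$ ideals of norm at most $x$. M\"obius inversion now yields
\[
u(x)=\frac{c_\infty r_K}{2\zeta_K(2)\Delta_K^{1/2}}\,x^2+O\big(\Delta_K^{O(1)}x^{19/10}\big).
\]
The lemma follows, because $\zeta_K(2)\asymp1$, and $r_K\gg\Delta_K^{-1/2}$ by the class number formula.
\end{proof}

Take $\kappa$ as in Lemma~\ref{lem-schanuel}. If $H>X^\kappa$ and $\Delta_K\le X$, then $n_K(H)\ll(H/X^\kappa)^2n_K(X^\kappa)$. So \eqref{eq-dyadic} follows from the case $H=X^\kappa$, which we have already proved. \qed

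\subsection{Proof of Theorem~\ref{thm-unif}(a)}
We may assume that $X\ll H^6$. If $f=\prod f_i$, then $\Ht(f)\asymp\prod\Ht(f_i)$ and $\Delta_f=\prod\Delta_{f_i}$. Placing each $\Ht(f_i)$ and each $\Delta_{f_i}$ in a dyadic range costs only a power of $\log 2H$. It therefore suffices to count irreducible forms. The case $n=1$ is trivial.

Let $n=2$. The discriminant is $m^2D$, where $D$ is fundamental, $|D|\le X$, and $m\ll H|D|^{-1/2}$. It thus takes $O(HX^{1/2})$ values. Given the discriminant and the middle coefficient, the divisor bound leaves $O_\eps(H^\eps)$ forms.

Let $n=3$, and fix a cubic field $K$. By \cite{DF}, the $\GL_2(\Z)$-class of $f$ is determined by the order $R_f$. By \cite[Theorem~6.1]{DW}, the number $o_K(m)$ of orders of index $m$ in $\OO_K$ satisfies
\[
\sum_mo_K(m)m^{-s}=\frac{\zeta_K(s)}{\zeta_K(2s)}\,\zeta(2s)\,\zeta(3s-1),
\]
and this is $O_\eps(1)$ at $s=1+\eps$. Write $f=\ell_1\ell_2\ell_3$ and $m=\ind(f)\ll H^2$. If $\gamma\in\GL_2(\Z)$ carries $f$ to a form with coefficients at most $H$, then $d_{12}d_{13}d_{23}\gg m\Delta_K^{1/2}/H^2$. The largest of the three factors is at least the cube root of their product. By Lemma~\ref{lem-tree}, each class therefore contains $\ll H^2/(m\Delta_K^{1/2})$ such forms. Hence $K$ contributes $O_\eps(H^{2+\eps}\Delta_K^{-1/2})$. There are $O(X)$ cubic fields with $\Delta_K\le X$ by \cite{DaH}, and the bound follows.

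Let $n=4$. By part (b), we need only treat fields with a quadratic subfield. There are $O(X)$ of these with $\Delta_K\le X$, by \cite{CDO}. We argue as in \eqref{eq-sumH0}. If $H_0\le c_0X^{1/4}$, then Proposition~\ref{prop-pairs} applies. Otherwise, a planar lattice of covolume $\asymp X^{1/2}$ has $O(1+H_0^2X^{-1/2})=O(H_0^2X^{-1/2})$ primitive vectors of length at most $H_0$. So these fields give $O(H_0^2X^{1/2})$ pairs in $\mathcal P(H_0,X)$, and each pair has $\rho(C_\omega)\lambda(\omega)\ll_\eps H^\eps$. \qed

\section{Applications to points of bounded height}

In this section, we first give an elementary lower bound that matches Theorem~\ref{thm-unif} when the index is small. We then prove Theorem~\ref{thm-main}, Corollary~\ref{cor-index}, and Theorem~\ref{thm-asymp}.

\subsection{Proofs of Theorem~\ref{thm-main} and Corollary~\ref{cor-index}}

\begin{prop}\label{prop-lower}
Let $n\ge3$. There is a $\delta>0$ such that, for large $H$ and $1\le M\le H^\delta$, there are $\gg H^{n+1}/M$ primitive integral binary $n$-ic forms with Galois group $S_n$, with $H/2<\Ht(f)\le H$, and with $\ind(f)\ge M$.
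\end{prop}
\begin{proof}
Let $E_p$ be the set of forms such that $p\nmid f(1,0)$ and such that $p^2\mid f(r,1)$ and $p\mid f_x(r,1)$ for some $r\in\Z$. By Dedekind's criterion, $p\mid\ind(f)$ for $f\in E_p$. The set $E_p$ is defined modulo $p^2$. Each class $r$ modulo $p$ contributes density $(1-p^{-1})p^{-3}$, and any two classes overlap in density at most $p^{-6}$. So $E_p$ has positive density $e(p)=p^{-2}+O(p^{-3})$.

Extend $e$ multiplicatively to squarefree $m$, and by zero to other integers. Then $\sum_{x\le m\le2x}e(m)\asymp1/x$ for $x\ge1/2$. Let $E(m)$ be the set of primitive forms in $\bigcap_{p\mid m}E_p$ with $H/2<\Ht(f)\le H$. If $\delta$ is small, counting in residue classes gives $\#E(m)\asymp e(m)H^{n+1}$ for squarefree $m\le4H^{2\delta}$. Summing over squarefree $m,m'\in[M,2M]$, we get $\sum_m\#E(m)\gg H^{n+1}/M$ and
\[
\sum_{m,m'}\#\big(E(m)\cap E(m')\big)\ll H^{n+1}\sum_{g\le2M}e(g)\Big(\frac gM\Big)^2\ll\frac{H^{n+1}}M,
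\]
where $g$ stands for $\gcd(m,m')$. By the Cauchy--Schwarz inequality, $\bigcup_mE(m)$ has $\gg H^{n+1}/M$ elements. By \cite{Cohen}, only $O(H^{n+1/2}\log H)$ of them fail to have Galois group $S_n$.
\end{proof}

We now prove Theorem~\ref{thm-main}. A form with $\cH(f)\le B$ and $H/2<\Ht(f)\le H$ has $H\ll B^{1/2}$ and $\Delta_f\ll B^2/H^4$. By Theorem~\ref{thm-unif}, there are $O_\eps(B^{1+\eps})$ such forms, and only $O(B)$ generic quartic ones. Summing over dyadic $H$ gives both upper bounds.

The forms in Proposition~\ref{prop-lower} have $\Delta_f\ll H^{2n-2}/M^2$, and hence $\cH(f)\le cH^{n+1}/M$ for a constant $c$. Take $M=cH^{n+1}/B$. There are $\gg\log B$ powers $H$ of $2$ for which $1\le M\le H^\delta$, and each contributes $\gg B$ forms. This gives both lower bounds.

For Corollary~\ref{cor-index}, note that $\Ht(f)\le H$ and $\ind(f)\ge M$ imply $\Delta_f\ll H^6/M^2$. So Theorem~\ref{thm-unif}(b) gives the bound $O(H^5/M)$. Summing it over the integers $M\ll H^3$ shows that $\sum_f\ind(f)\ll H^5\log H$. Summing Proposition~\ref{prop-lower} over the integers $M\le H^\delta$ gives the matching lower bound. \qed

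\subsection{Proof of Theorem~\ref{thm-asymp}}
Suppose that $b>1/2$. A generic field $K$ has no nontrivial automorphisms and no quadratic subfield. The primitive forms with $K_f\simeq K$, up to sign, therefore correspond to the elements of $K\smallsetminus\Q$, and $\cM(f)$ is the relative Weil height. By Schanuel's theorem, $K$ contributes $(S_K\Delta_K^{-b}+o(1))B$ to $N_b(B)$. By Theorem~\ref{thm-unif}(b), the fields with $X/2<\Delta_K\le X$ together contribute $O(BX^{1/2-b})$. This is summable over dyadic $X$, so (a) follows by dominated convergence.

Now suppose that $0\le b<1/2$. Put $H_0=B^{1/(2+6b)}$ and $\theta=5b/(1+3b)$, so that $\theta<1$. Let
\[
\mu(f)=\frac{\Ht(f)^3}{\Delta_f^{1/2}}=\ind(f)\,\frac{\Ht(f)^3}{|\disc(f)|^{1/2}}\gg\ind(f).
\]
If $\cH_b(f)\le B$ and $Y<\mu(f)\le2Y$, then $\Ht(f)\ll H_1$ and $\Delta_f\ll H_1^6/Y^2$, where $H_1=H_0Y^{\theta/5}$. By Theorem~\ref{thm-unif}(b), there are $O(H_0^5Y^{\theta-1})$ such generic forms. Dyadic summation gives
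\begin{equation}\label{eq-tail}
\#\{f\text{ primitive and generic}:\cH_b(f)\le B,\ \mu(f)>Y\}\ll_b H_0^5\,Y^{\theta-1}.
\end{equation}

For $m\ge1$, put
\[
d_m=\prod_p\Vol\big\{f\in\Z_p^5\smallsetminus p\Z_p^5:\nu_p(\ind(f))=\nu_p(m)\big\}.
\]
We claim that in large dilates of a bounded Jordan measurable region, the primitive generic forms of index $m$ have density $d_m$. The function $\nu_p(\ind(f))$ is locally constant away from the null set $\disc(f)=0$, so the conditions at the primes $p\le P$ have the expected density. The nongeneric forms have density zero. By Corollary~\ref{cor-index} and the trivial bound for imprimitive forms, the conditions at the primes $p>P$ remove a set of upper density $O(1/P)$. Letting $P\to\infty$ proves the claim.

A form of index $m$ satisfies $\cH_b(f)\le B$ and $\mu(f)\le Y$ if and only if it lies in the dilate by $H_0m^{\theta/5}$ of the region
\[
\Omega_{m,Y}=\big\{f\in\R^5:\cM(f)^2|\disc(f)|^b\le1,\ \ m\Ht(f)^3\le Y|\disc(f)|^{1/2}\big\}.
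\]
This region is bounded, and it is $\{0\}$ unless $m\ll Y$. So the forms with $\mu(f)\le Y$ contribute $(c(Y)+o(1))H_0^5$ to $N_b(B)$, where
\[
c(Y)=\frac12\sum_md_m\,m^\theta\Vol(\Omega_{m,Y}).
\]
The function $c(Y)$ is nondecreasing. By \eqref{eq-tail}, it has a finite limit $c(\infty)$, and $N_b(B)/H_0^5\to c(\infty)$. By monotone convergence,
\[
c(\infty)=\frac12\Vol\big\{f\in\R^5:\cM(f)^2|\disc(f)|^b\le1\big\}\sum_md_m\,m^\theta,
\]
and the last sum factors as the Euler product in the statement. Finally, $c(\infty)>0$, because every primitive generic form with $\Ht(f)$ less than a small multiple of $H_0$ is counted by $N_b(B)$. \qed

\end{document}
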